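\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sp}{\mathbf{S}}

\begin{document}
\title[Homotopy Types of Intersections of Quadrics]
{On the Number of Homotopy Types of Intersections of Few Real Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X \subset \RP^n$ be a transversal intersection of $k$ real quadrics,
where $4 \leq k \leq n/2$. We prove that the number of possible homotopy
types of $X$ is $(n/k)^{\Theta(k^2n^2)}$, and that the constant in the
exponent tends to $1/2$ when $k$ and $n/k$ both tend to infinity. The same
estimates hold for diffeomorphism types, for rigid isotopy classes, and for
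the homotopy types of all sets defined by $k$ quadratic equations and weak
inequalities. For every fixed $k \geq 4$, each of these numbers is
$2^{\Theta(n^2\log n)}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A basic problem of real algebraic geometry is to determine which topological
types can be defined by polynomials of given degrees. Complete lists are
rarely available, and one asks instead how fast the number of types grows.
For instance, Orevkov and Kharlamov~\cite{OK} proved that nonsingular plane
curves of degree $d$ have $2^{\Theta(d^2)}$ isotopy types.

We study this question for intersections of $k$ quadrics in $\RP^n$. When $k$
is small compared to $n$, these sets have much less homology than general
real varieties. This was found by Agrachev~\cite{Agrachev} in the generic
case, and Barvinok~\cite{Barvinok} proved the following.

\begin{theorem}
\label{the:barvinok}
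The Betti numbers of a subset of $\R^n$ defined by $k$ weak inequalities of
degree at most $2$ have sum at most $n^{O(k)}$.
\end{theorem}

For an intersection of a fixed number $k$ of projective quadrics,
Lerario~\cite{Lerario} improved this to $O(n)^{k-1}$. Less is known about
the number of topological types. Wall~\cite{Wall} and L\'opez de
Medrano~\cite{Lopez} studied the classification of intersections of two
diagonal quadrics, for which there are $2^{O(n)}$ types. Degtyarev, Itenberg
and Kharlamov~\cite{DIK} used plane curves to study three quadrics, and
showed that the largest number of components has order $n^2$. For general
$k$, one can take all the coefficients as parameters in the known bounds for
families. The theorem of Basu and Vorobjov~\cite{BV} then gives
$2^{O(kn^4)}$ homotopy types, and that of Basu and Kettner~\cite{BK} gives
$2^{O(k^2n^2(k+\log n))}$ stable homotopy types. We know of no earlier lower
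bound which, for some fixed $k$, grows faster than exponentially in $n^2$.

In this paper we determine the order of growth for all $4 \leq k \leq n/2$.
Let $Q=(Q_1,\ldots,Q_k)$ be a system of real quadratic forms in $n+1$
variables, and let $Z(Q) \subset \RP^n$ be its zero set. We call $Q$
{\em regular} if $dQ_1,\ldots,dQ_k$ are linearly independent at every nonzero
real zero of $Q$. We consider three numbers:
\begin{enumerate}
\item $T(n,k)$, the number of homotopy types of $Z(Q)$ with $Q$ regular;
\item $D(n,k)$, the number of {\em rigid isotopy classes}, that is, of
connected components of the space of regular systems;
\item $T^*(n,k)$, the number of homotopy types of subsets of $\RP^n$ defined
by a conjunction of $k$ conditions $Q_i=0$ or $Q_i \geq 0$, with $Q$
arbitrary.
\end{enumerate}
Clearly $T \leq T^*$. The numbers of homeomorphism types and of
diffeomorphism types of regular intersections lie between $T$ and $D$.

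\begin{theorem}
\label{the:main1}
There are absolute constants $c,C>0$ such that, for $4 \leq k \leq n/2$, each
of $T(n,k)$, $D(n,k)$ and $T^*(n,k)$ lies between
\[
(n/k)^{ck^2n^2} \quad\mbox{and}\quad (n/k)^{Ck^2n^2}.
\]
\end{theorem}

When $k$ and $n/k$ are large we also obtain the leading constant.

\begin{theorem}
\label{the:main2}
Let $4 \leq k \leq n/2$ and $L=\log(n/k)$. The logarithm of each of
$T(n,k)$, $D(n,k)$ and $T^*(n,k)$ equals
\[
\frac{1}{2}\,k^2n^2L\left(1+O\left(\frac1k+\frac{\log(2+L)}{L}\right)\right),
\]
with an absolute implied constant.
\end{theorem}

The upper bounds follow from the classical method of counting the chambers of
a discriminant, as in~\cite{OK}. The new results are the lower bounds. They
show that this method is asymptotically sharp on the logarithmic scale, even
if one remembers only the Betti numbers of the individual connected
components.

\section{Main Ideas}
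\label{sec:outline}

We use two constructions. Both start from a degenerate system, in which $k-1$
of the equations define a manifold and the last one has a nondegenerate
minimum along a submanifold $V$. After a small perturbation, the solutions
near $V$ project onto a region $\{h \geq 0\} \subset V$, with fibers that are
points or spheres of high dimension. The low Betti numbers of the solution set
can therefore be read off from this region. In our examples $V$ has many
components, which carry {\em labels}, and the function $h$ can be adjusted
independently for different labels.

In the first construction we use a product of two systems with few equations.
One has five equations and provides about $n^2/2$ labels. The other provides
about $k$ clusters of nodes, each containing roughly $(n/k)^k$ nodes. For
every label and every cluster we prescribe how many nodes open into holes.
Thus almost every one of the $kn^2/2$ coefficients records an integer of size
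roughly $(n/k)^k$. This gives the constant $1/2$.

The first construction spends a bounded number of equations on the labels, and
gives nothing for small $k$. With four quadrics we obtain on the order of
$n^2$ labels in a different way, as points of tangency between the
determinant curves of two symmetric pencils. The pencils must have different
signatures along these curves. The freedom to choose signatures of
determinantal representations is known from Vinnikov~\cite{Vinnikov}, and is
the source of the many components in~\cite{DIK}. We give a direct proof of the
case that we need. The fourth quadric extends each label to an interval, along
which we create many homology classes of several dimensions.

Section~\ref{sec:prelim} contains the topological tools, and
Section~\ref{sec:upper} the upper bound. The two constructions occupy
Sections~\ref{sec:many} and~\ref{sec:four}. We deduce the main theorems in
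Section~\ref{sec:proof}.

\section{Topological Preliminaries}
\label{sec:prelim}

Cohomology and Betti numbers $b_i$ are taken over $\mathbb{Q}$. We use the same
letter for a symmetric matrix $A$, its quadratic form $A(x)$ and its bilinear
form $A(x,y)$.

\subsection{Discriminants}
\label{subsec:disc}
For $1 \leq j \leq n$, the systems of $j$ quadratic forms in $n+1$ variables
which do not define a smooth complex variety of codimension $j$ are the zeros
of a polynomial $\Delta_j$ with rational coefficients and of degree
$j2^{j-1}\binom{n+1}{j}$ (see~\cite[Section 1.2]{Benoist}). In particular,
regular systems are dense.

By Milnor's theorem~\cite{Milnor}, a real algebraic set in $\R^s$ defined in
degree $d$ has at most $d(2d-1)^{s-1}$ components. Applying it to the equation
$yP=1$, we see that for a polynomial $P$ of degree $d$ on $\R^s$,
\begin{equation}
\label{eqn:milnor}
b_0(\{P \neq 0\}) \leq (2d+1)^{s+1}.
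\end{equation}

We will also use the isotopy lemma in the following form. A compact component
of a zero set, along which the equations are transversal, persists up to
diffeomorphism under $C^1$-small perturbations of the equations.

\subsection{Projections}
\label{subsec:proj}
Let $f:X \to Y$ be a continuous surjection of compact polyhedra. The
Vietoris--Begle theorem says that if every fiber has zero reduced cohomology
in degrees at most $j$, then $f^*$ is an isomorphism in degrees at most $j$.
Similarly, let $X' \subset X$ be a compact subpolyhedron. If each inclusion
$X' \cap f^{-1}(y) \subset f^{-1}(y)$ induces an isomorphism in cohomology,
then so does $X' \subset X$. Both facts follow from the Leray spectral
sequence~\cite{Bredon}.

\subsection{Perturbation of a clean minimum}

\begin{definition}
A smooth function $F_0$ on a manifold $M$ has a {\em clean minimum} along a
submanifold $V$ if $F_0$ and $dF_0$ vanish on $V$ and, for each $v \in V$, the
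quadratic Taylor term $H_v$ of $F_0$ is positive semi-definite on $T_vM$ with
kernel $T_vV$.
\end{definition}

A sum of squares $\sum \rho_i^2$ which vanishes on $V$ has this property
exactly when the common kernel of the $d\rho_i$ is $T_vV$ at every $v \in V$.

\begin{lemma}
\label{lem:tube}
Let $F_\delta=F_0+\delta F^{(1)}+\delta^2F^{(2)}+O(\delta^3)$ be a smooth
family of functions on $M$. Suppose that $F_0$ has a clean minimum along a
submanifold $V$ of codimension $e \geq 2$, and that $F^{(1)}$ vanishes on $V$.
For $v \in V$ put
\[
h(v)=-F^{(2)}(v)-\min_{w \in T_vM}\bigl(H_v(w)+dF^{(1)}_v(w)\bigr).
\]
Assume that $0$ is a regular value of $h$ and that $Y=\{h \geq 0\}$ is compact.

Then, for small $\delta>0$, the set $F_\delta^{-1}(0)$ has a compact and
relatively open subset $X$ on which $dF_\delta \neq 0$. The components of $X$
correspond bijectively to those of $Y$, and corresponding components have the
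same $b_i$ for $i \leq e-2$. If $M$ is compact and $F_0>0$ outside $V$, we can
take $X=F_\delta^{-1}(0)$.
\end{lemma}

\begin{proof}
Identify a neighborhood of $V$ with its normal bundle, whose points we write as
$(v,w)$. By Taylor's formula, $\delta^{-2}F_\delta(v,\delta w)$ extends
smoothly to $\delta=0$, with value
\[
H_v(w)+dF^{(1)}_v(w)+F^{(2)}(v)=H_v(w-w_0(v))-h(v)
\]
for a smooth section $w_0$. Zero is a regular value of this function, and its
zero set $X_0$ is compact. Fix a relatively compact neighborhood $U$ of $X_0$.
For small $\delta$, the zero set of the rescaled function in $U$ is compact,
transversally cut out, and diffeomorphic to $X_0$. This defines $X$. The fibers
of $X_0 \to Y$ are points and spheres of dimension $e-1$. So the components
correspond, and the Vietoris--Begle theorem applies to each of them.

Under the last hypothesis, the zeros of $F_\delta$ tend to $V$ as
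$\delta \to 0$. Near $V$ we have
$F_\delta(v,w) \geq c_1|w|^2-c_2(\delta|w|+\delta^2)$ with $c_1,c_2>0$, so all
zeros satisfy $|w|=O(\delta)$. It suffices to take $U$ large enough.
\end{proof}

\section{The Upper Bound}
\label{sec:upper}

\begin{proposition}
\label{prop:upper}
For $1 \leq k \leq n/2$ and $L=\log(n/k)$, both $\log D(n,k)$ and
$\log T^*(n,k)$ are at most $\frac12k^2n^2(L+O(1))$.
\end{proposition}

\begin{proof}
For $j \leq k$ we have $\log\deg\Delta_j \leq kL+O(k)$. The set
$\{\Delta_k \neq 0\}$ is dense in the open set of regular systems, which has
dimension $k\binom{n+2}{2}$. The bound on $D(n,k)$ follows
from~\eqref{eqn:milnor}.

For $T^*(n,k)$, fix one of the $2^k$ choices of equations and inequalities. For
$\varepsilon \in \R_{\geq 0}^k$, let $S(Q,\varepsilon)$ be the set obtained on
replacing $Q_i=0$ by $|Q_i| \leq \varepsilon_i|x|^2$, and $Q_i \geq 0$ by
$Q_i \geq -\varepsilon_i|x|^2$. Call $(Q,\varepsilon)$ {\em good} if all
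$\varepsilon_i>0$ and all the systems
\begin{equation}
\label{eqn:sub}
(Q_i \pm \varepsilon_i|x|^2)_{i \in J}, \qquad
\emptyset \neq J \subset \{1,\ldots,k\},
\end{equation}
are regular, for every choice of signs. Good pairs form an open set. On it, the
homeomorphism type of the manifold with corners $S(Q,\varepsilon)$ is locally
constant, by Thom's isotopy lemma.

Fix $Q$. Sard's theorem, applied to the maps $(Q_i/|x|^2)_{i \in J}$, shows
that the positive $\varepsilon$ which are not good lie in the zero set of a
nonzero polynomial. Choose a positive $\varepsilon$ outside this zero set. Then
$(Q,s\varepsilon)$ is good for all small $s>0$. The sets $S(Q,s\varepsilon)$
are the sublevel sets of a continuous nonnegative semi-algebraic function on
$\RP^n$. By triangulation of this function~\cite{BCR}, they are homotopy
equivalent to $S(Q,0)$ for small $s$.

It remains to count the components of the set of good pairs.
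Apply~\eqref{eqn:milnor} to the product of $\varepsilon_1\cdots\varepsilon_k$
and the discriminants of the fewer than $3^k$ systems~\eqref{eqn:sub}. This is
a nonzero polynomial in $k\binom{n+2}{2}+k$ variables, and the logarithm of its
degree is at most $kL+O(k)$.
\end{proof}

\section{A Construction for Large $k$}
\label{sec:many}

In this section we prove the following.

\begin{proposition}
\label{prop:many}
Let $g,q,m$ be positive integers, and put
\[
r=gq, \qquad p=n-k-10rqm, \qquad N=r\binom{p}{2}.
\]
If $r \geq 2$, $p \geq 2$ and $r+g+7 \leq k$, then $T(n,k) \geq (m^r/N)^N$.
\end{proposition}

\subsection{The labels}
Let $p' \geq p$ be an integer, to be fixed later. For $z \in \R^{p'}$ put
$\mu_j(z)=\sum_i i^jz_i^2$. With four more variables $s=(s_1,\ldots,s_4)$,
consider the five equations
\begin{equation}
\label{eqn:label}
|z|^2=1,\quad s_1=\mu_1(z),\quad s_2=\mu_2(z),\quad s_3=\mu_3(z),\quad
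s_4=s_1^2.
\end{equation}
They cut out a copy of the unit sphere transversally. On it, the quadratic form
\[
G=\mu_4(z)-4s_1s_3+8s_2s_4-4s_4^2-s_2^2
\]
satisfies the familiar identity for the fourth central moment,
\[
G=\sum_l\rho_l^2, \qquad
\rho_l=z_l\bigl((l-\mu_1)^2-(\mu_2-\mu_1^2)\bigr).
\]
So $G=0$ exactly when all atoms of the probability distribution $(z_l^2)_l$ are
at the same distance from its mean. That is, $z$ belongs to
\[
\Lambda=\{\pm e_i\} \cup \{(\pm e_i \pm e_j)/\sqrt2 \mid i<j\}.
\]

These minima are nondegenerate. At $\pm e_i$ we have $d\rho_l=(l-i)^2dz_l$ for
$l \neq i$. At a point of $\Lambda$ with support $\{i,j\}$ we have
$d\rho_l=(l-i)(l-j)dz_l$ for $l \neq i,j$. The remaining direction is tangent to
the circle $z_i^2+z_j^2=1$, on which
$\rho_i=(j-i)^2z_i(1-z_i^2)(1-2z_i^2)$ has a simple zero at that point.

\subsection{The degenerate system}
Partition $\{1,\ldots,r\}$ into $g$ blocks of size $q$, and let $B(a)$ be the
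block containing $a$. Put $d=2m+2$. For each block $B$ define the sets of
exponents
\[
I_B=\{je_a \mid a \in B,\ 0 \leq j \leq d\}, \qquad
J_B=I_B \cup \bigcup_{a \in B}(I_B+e_a).
\]
Then
\begin{equation}
\label{eqn:size}
5q+1 \leq |J_B| \leq (q+1)(qd+1) \leq 10q^2m.
\end{equation}
Introduce variables $x=(x_{B,\alpha})$, $\alpha \in J_B$, and for $a \in B$ put
\[
u_B=(x_{B,\alpha})_{\alpha \in I_B}, \qquad
v_a=(x_{B,\alpha+e_a})_{\alpha \in I_B}, \qquad
t_a=\langle u_B,v_a\rangle.
\]
When $|u_B|^2=1$ we have $|v_a|^2-t_a^2=|v_a-t_au_B|^2$. These expressions
vanish for all $a \in B$ exactly when
\begin{equation}
\label{eqn:monomial}
(x_{B,\alpha})_{\alpha \in J_B}=\pm c_B(t)^{-1/2}(t^\alpha)_{\alpha \in J_B},
\qquad c_B(t)=\sum_{\alpha \in I_B}t^{2\alpha}.
\end{equation}
This describes two embedded copies of $\R^q$. Their sum has a clean minimum
there. Indeed, a tangent vector killed by all $d(v_a-t_au_B)$ satisfies
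$\dot x_{B,\alpha+e_a}=t_a\dot x_{B,\alpha}+\dot t_ax_{B,\alpha}$. By induction
on $|\alpha|$, it is the derivative of $(x_{B,0}t^\alpha)_\alpha$ in the
direction $(\dot x_{B,0},\dot t)$. As it is also tangent to $|u_B|^2=1$, it is
tangent to~\eqref{eqn:monomial}.

With one more variable $y$, let $M$ be defined by~\eqref{eqn:label}, the $g$
equations $|u_B|^2=1$, and
\begin{equation}
\label{eqn:sphere}
y^2+|s|^2+\sum_a|v_a|^2=R^2.
\end{equation}
By Sard's theorem we can choose $R$ so that these equations are transversal, and
so that $R^2>4r+|s|^2$ on the solutions of~\eqref{eqn:label}. Then $M$ is a
compact manifold, and
\[
F_0=G+\sum_a(|v_a|^2-t_a^2)
\]
is nonnegative on $M$. Its zero set $V$ consists, for each $z \in \Lambda$, of
$2^g$ copies of the $r$-sphere $y^2+|t|^2=R^2-|s|^2$. Equation
\eqref{eqn:sphere} is transversal to the product of the minimum sets described
above with the $y$-axis. Hence $F_0$ has a clean minimum along $V$.
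By~\eqref{eqn:size} we have $\dim M \geq 5r$, so $V$ has codimension at least
$4r$.

\subsection{Clusters of nodes}
\label{subsec:clusters}
For small $\beta,\vartheta>0$ put
\[
w_a(t_a)=\prod_{j=0}^{m-1}(t_a-\vartheta jm^{a-1})(t_a-1-\vartheta jm^{a-1}),
\]
\[
\Psi_1=\sum_a\frac{w_a(t_a)^2}{c_{B(a)}(t)}, \qquad
\Psi_2=\sum_a\frac{\bigl(t_a(t_a-1)w_a(t_a)\bigr)^2}{c_{B(a)}(t)}, \qquad
\Phi=\beta\Psi_1-\Psi_2.
\]
The polynomials squared here have degree at most $d$. By~\eqref{eqn:monomial},
$\Phi(t)$ is the restriction to $V$ of a quadratic form $P(x)$.

We call the common zeros of $w_1,\ldots,w_r$ the {\em nodes}. Near each vertex
$\epsilon \in \{0,1\}^r$ there is a cluster of $m^r$ nodes
\begin{equation}
\label{eqn:node}
t=\epsilon+\vartheta\,(j_am^{a-1})_a, \qquad 0 \leq j_a<m.
\end{equation}
We number the nodes of a cluster by $\sum_aj_am^{a-1}$, which takes each value
in $\{0,\ldots,m^r-1\}$ once. This way of ordering a grid by a linear function
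is also used in an example in~\cite{BV}.

Let $K=\{t \in \R^r \mid |t| \leq R,\ \Phi(t) \geq 0\}$. When
$\beta=\vartheta=0$, the function $\Phi$ is negative outside $\{0,1\}^r$. So
there is $\beta_0>0$ such that, for $\beta,\vartheta<\beta_0$, the set $K$ lies
in the disjoint open cubes of side $1/2$ centered at the vertices. Fix
\[
0<\vartheta<\min\bigl(\beta_0,\ 1/(4rm^{2r})\bigr)
\]
so small that $\tau^2(\tau-1)^2<\beta_0/2$ for
$\tau \in [0,\vartheta m^r] \cup [1,1+\vartheta m^r]$. Then fix a regular value
$\beta \in (\beta_0/2,\beta_0)$ of $\Psi_2/\Psi_1$ on the complement of the
nodes.

With these choices every node is a nondegenerate local minimum of $\Phi$ with
value $0$, and $d\Phi \neq 0$ at all other zeros. So $K$ is a compact manifold
with boundary, and the nodes lie in its interior. Also $\Phi \geq 0$ on the box
spanned by a cluster. Thus each cluster lies in one component of $K$, and
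different clusters lie in different components.

Let $\ell$ be an affine function which vanishes at no node. For small $\eta>0$,
zero is a regular value of $\Phi+\eta\ell$ on $\{|t| \leq R\}$. The set where
this function is nonnegative is diffeomorphic to $K$ with one small open ball
removed at each node where $\ell<0$. Near $\partial K$ this is the isotopy
lemma. Near a node $t$ it holds because $\Phi+\eta\ell$ is strictly convex, with
minimum $\eta\ell(t)+O(\eta^2)$. Since $r \geq 2$, removing a ball leaves a
component connected and increases its $b_{r-1}$ by one.

\subsection{Prescribing the numbers of holes}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Choose $N$ integers $\nu_{ija} \in \{1,\ldots,m^r\}$, where
$1 \leq i<j \leq p$ and $1 \leq a \leq r$. Put
\[
\nu_a(z)=-\tfrac12|z|^2+2\sum_{i<j \leq p}\nu_{ija}z_iz_j, \qquad
\ell_z(t)=\sum_at_a-1-\vartheta\sum_a\nu_a(z)t_a.
\]
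Call the labels $z=\pm(e_i+e_j)/\sqrt2$ with $i<j \leq p$ {\em active}. At such
a label $\nu_a(z)=\nu_{ija}-\frac12$. At all other labels $\nu_a(z)$ is a
negative half-integer. In all cases $|\nu_a(z)| \leq 2m^r$.

We determine the sign of $\ell_z$ at the node~\eqref{eqn:node}. Its value
differs from $\sum_a\epsilon_a-1$ by at most $(2r+3)\vartheta m^r<1$. So the
sign does not depend on the $\nu_{ija}$ unless $\epsilon$ is a basis vector
$e_a$. At the node with number $l$ in the cluster at $e_a$, we have
\[
\bigl|\ell_z(t)-\vartheta(l-\nu_a(z))\bigr| \leq 2\vartheta^2m^{2r}
<\vartheta/2.
\]
Hence $\ell_z$ vanishes at no node. In the cluster at $e_a$ it is negative at
exactly $\nu_{ija}$ nodes if $z$ is active, and at none otherwise.

Fix $\eta>0$ small enough for all the $\ell_z$. Put $P_0(z)=-\eta|z|^2$ and
$P_a(z)=\eta(|z|^2-\vartheta\nu_a(z))$, and consider on $M$ the family
\[
F_\delta=G+\sum_a\Bigl(|v_a|^2-\bigl(t_a+\tfrac12\delta^2P_a(z)\bigr)^2\Bigr)
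-\delta^2\bigl(P(x)+P_0(z)\bigr).
\]
Here $F^{(1)}=0$. On a sphere with label $z$, the function of
Lemma~\ref{lem:tube} is $h=\Phi+\eta\ell_z$. The sphere has radius greater than
$2\sqrt r$, so $\{h \geq 0\}$ consists of two copies, one in each open
hemisphere, of the set described in Section~\ref{subsec:clusters}. Thus
Lemma~\ref{lem:tube} applies. For small $\delta$ it determines $b_{r-1}$ of
every component of $F_\delta^{-1}(0)$.

We now write this set as an intersection of quadrics. Introduce variables
$y_1,\ldots,y_r$, and replace $F_\delta=0$ by
\begin{equation}
\label{eqn:last}
y_a=t_a+\tfrac12\delta^2P_a(z)\quad(1 \leq a \leq r), \qquad
G+\sum_a(|v_a|^2-y_a^2)=\delta^2(P+P_0).
\end{equation}
With the equations of $M$, these are $r+g+7$ transversal quadratic equations.
Add $k-r-g-7$ variables $\zeta_i$ and the equations $\zeta_i^2=1$, each of which
doubles the solution set. There are now $k$ equations in
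$p'+\sum_B|J_B|+k-g-2$ variables. By~\eqref{eqn:size} we can choose
$p' \geq p$ so that this number is $n$.

The homogenized system has no real zero at infinity. Indeed, the leading forms of
$|z|^2=1$, $|u_B|^2=1$, $\zeta_i^2=1$ and~\eqref{eqn:sphere} force all variables
except the $y_a$ to vanish, and the last equation of~\eqref{eqn:last} then gives
$\sum y_a^2=0$. We have therefore obtained a regular system $Q$ on $\RP^n$.

The multiset of the numbers $b_{r-1}$ of the components of $Z(Q)$ is a homotopy
invariant. Let $\beta_a$ be the number $b_{r-1}$ of the component of $K$
containing $e_a$. Our multiset is the union of a part independent of the
$\nu_{ija}$ and a fixed positive number of copies of the multiset
$\{\beta_a+\nu_{ija}\}$. So at most $N!$ of the $m^{rN}$ choices give the same
homotopy type, and $T(n,k) \geq m^{rN}/N! \geq (m^r/N)^N$.
\end{proof}

\section{A Construction with Four Quadrics}
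\label{sec:four}

The aim of this section is the following bound.

\begin{proposition}
\label{prop:four}
For every fixed $k \geq 4$ there is $c_k>0$ such that
$\log T(n,k) \geq c_kn^2\log n$ for all large $n$.
\end{proposition}

\subsection{Two pencils with the same determinant}

\begin{lemma}
\label{lem:pencils}
Let $p \geq 3$. There are two pencils of real symmetric $p \times p$ matrices
\[
W^\pm(a,b)=aA^\pm+bB^\pm+C^\pm,
\]
and analytic functions $\gamma(b) \in \R$ and $x^\pm(b) \in \R^p$ defined near
$b=0$, with $\gamma(0)=0$, such that the following hold.
\begin{enumerate}
\item The kernel of $W^\pm(\gamma(b),b)$ is spanned by $x^\pm(b)$, and
$A^\pm(x^\pm(b))=\pm1$.
\item The matrices $W^+(\gamma(b),b)$ and $A^+$ are positive semi-definite.
Each of $W^-(\gamma(b),b)$ and $A^-$ has exactly one negative eigenvalue.
\item The vectors $A^-x^-(b)$ and $B^-x^-(b)$ are linearly independent.
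\item The functions $x^+_i(b)x^+_j(b)$ span a space of dimension at least
$\binom{p+1}{2}-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_s={\rm diag}(s,s,1,\ldots,1)$. For a pair $H=(H_1,H_2)$ of symmetric
matrices and $\lambda \in \R^2$, write $\lambda H=\lambda_1H_1+\lambda_2H_2$.

\smallskip
{\em Step 1: a pencil with a point of corank two.}
The cofactors of $D_0+\lambda H$ lie in the space $\mathcal{V}$ of polynomials of
degree at most $p-1$ which vanish at $0$. This space has dimension
$\binom{p+1}{2}-1$. We claim that the cofactors span it for generic $H$. It
suffices to give one example.

Take diagonal entries $\ell_1=\lambda_1$, $\ell_2=\lambda_2$ and affine functions
$\ell_3,\ldots,\ell_p$ with constant term $1$, whose zero lines are in general
position. Let all other entries be $\varepsilon\ell$, where the linear form
$\ell$ vanishes at no crossing of these lines except $0$. As $\varepsilon \to 0$,
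the diagonal cofactors tend to $\prod_{l \neq i}\ell_l$. The other cofactors,
divided by $-\varepsilon$, tend to $\ell\prod_{l \neq i,j}\ell_l$. If we omit
$\{i,j\}=\{1,2\}$, these limits are linearly independent, as one sees by
evaluating first at the crossings and then on the lines. This proves the claim.

Fix such an $H$ with two further properties. The upper left $2 \times 2$ minor of
$\lambda H$ is a negative definite form in $\lambda$, which is a nonempty open
condition. The binary form $\det(\lambda H)$ has $p$ distinct complex roots,
which is a generic condition. Then $F(\lambda)=\det(D_0+\lambda H)$ has a
nondegenerate local maximum at $0$, with $F(0)=0$.

\smallskip
{\em Step 2: two representations of $F+c$.}
Consider the map
\[
(s,o,H') \longmapsto \det\bigl(D_s+(\lambda-o)H'\bigr), \qquad o \in \R^2,
\]
into the space of polynomials of degree at most $p$ modulo constants. At
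$(0,0,H)$, its derivative in $H'$ has image
$\lambda_1\mathcal{V}+\lambda_2\mathcal{V}$, which contains all monomials of
degrees $2$ to $p$. Its derivatives in $o$ are the
$-\partial F/\partial\lambda_i$, whose linear parts are independent. So the
derivative in $(o,H')$ is surjective. By the implicit function theorem there is a
smooth curve $(o(s),H(s))$ through $(0,H)$ with
\[
\det\bigl(D_s+(\lambda-o(s))H(s)\bigr)=F(\lambda)+c(s).
\]
Putting $\lambda=o(s)$ gives $c(s)=s^2-F(o(s))$. Thus $c(0)=0$, and $c(s)>0$ for
small $s \neq 0$. Hence every small $c>0$ equals both $c(s_+)$ and $c(s_-)$ for
some $s_+>0>s_-$, which can be chosen to tend to $0$ with $c$. Let
$S^\pm(\lambda)$ be the two corresponding pencils. Both have determinant $F+c$.

\smallskip
{\em Step 3: signatures.}
For small $c$, the component $U$ of $\{F+c>0\}$ containing $0$ is a small
strictly convex domain which contains $o(s_\pm)$, and $dF \neq 0$ on
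$\partial U$. The signatures of $S^\pm$ are constant on $U$. Evaluating at
$o(s_\pm)$, we see that $S^+$ is positive definite there and that $S^-$ has two
negative eigenvalues. On $\partial U$ both pencils have corank one, since
$dF \neq 0$. Their lower right blocks of size $p-2$ remain positive definite. So
on $\partial U$ the matrix $S^+$ is positive semi-definite, and $S^-$ has exactly
one negative eigenvalue.

For small $c>0$, the number $-c$ is not a complex critical value of $F$, and the
curve $F+c=0$ is transversal to the line at infinity. So its complex projective
closure is smooth, and $F+c$ is irreducible of degree $p$. By semicontinuity, the
cofactors of $S^+$ span a space of dimension at least $\binom{p+1}{2}-1$.

\smallskip
{\em Step 4: coordinates.}
Regard $\R^2$ as an affine plane in $\R^3$ which misses the origin, and extend
$S^\pm$ linearly. Choose distinct points $\omega_0,\omega_2 \in \partial U$, and
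complete them to a basis with a vector $\omega_1$. Put
\[
W^\pm(a,b)=S^\pm(a\omega_0+b\omega_1+\omega_2).
\]
The chord from $\omega_2$ to $\omega_0$ enters $U$ transversally. So near $(0,0)$
the cone over $\partial U$ is given by an analytic equation $a=\gamma(b)$, and
the side $a>\gamma(b)$ corresponds to $U$. Part (2) follows from Step 3. As $a$
increases through $\gamma(b)$, the zero eigenvalue of $W^+$ has positive
derivative and that of $W^-$ has negative derivative. This permits the
normalization in (1).

If (3) failed, $\det W^-$ would vanish on a line, contrary to irreducibility.
Along the arc, the adjugate of $W^+$ is a nonzero multiple of $x^+(x^+)^T$. No
nonzero polynomial of degree less than $p$ vanishes on an arc of an irreducible
curve of degree $p$, and (4) follows.
\end{proof}

\subsection{The labels}
Let $\Pi$ be a small symmetric matrix. By the implicit function theorem, the
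pencil $W^++\Pi$ is singular along an arc $a=\gamma_\Pi(b)$, defined on a fixed
interval around $0$. There it is positive semi-definite, with kernel spanned by a
vector $x_\Pi(b)$ such that $A^+(x_\Pi(b))=1$. Both depend analytically on
$(\Pi,b)$, and reduce to $\gamma$ and $x^+$ at $\Pi=0$. Put
\[
N=\Bigl\lfloor \tfrac13\Bigl(\tbinom{p+1}{2}-1\Bigr)\Bigr\rfloor.
\]

\begin{lemma}
\label{lem:labels}
There are numbers $b_\sigma$, $1 \leq \sigma \leq N$, and a matrix $\Pi$, all
arbitrarily close to $0$, such that at every $b_\sigma$,
\[
\gamma_\Pi=\gamma, \qquad \gamma_\Pi'=\gamma', \qquad \gamma_\Pi''<\gamma''.
\]
Moreover, a quadratic form on $\R^p$ can be given arbitrary values at the $N$
vectors $x_\Pi(b_\sigma)$.
\end{lemma}

\begin{proof}
Three linearly independent analytic functions have a nonzero Wronskian. So a
space of analytic functions of dimension at least $3$ maps onto the $2$-jets at
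some point arbitrarily close to $0$. Pass to the kernel of this map and repeat.
By Lemma~\ref{lem:pencils}(4) we obtain points $b_\sigma$ at which the $2$-jets of
$b \mapsto \Pi(x^+(b))$ can be prescribed independently by the choice of $\Pi$.

Differentiate $(W^+(\gamma_\Pi(b),b)+\Pi)x_\Pi(b)=0$ in $\Pi$ at $\Pi=0$, and pair
the result with $x^+(b)$. This shows that the derivative of
$\Pi \mapsto \gamma-\gamma_\Pi$ is $\Pi \mapsto \Pi(x^+(\cdot))$. Hence the map
sending $\Pi$ to the $2$-jets of $\gamma-\gamma_\Pi$ at the $b_\sigma$ is a
submersion at $0$. In particular, for small $\varepsilon>0$ there is a small $\Pi$
for which all these jets equal $(0,0,\varepsilon)$. The last assertion holds for
$\Pi=0$, and therefore for small $\Pi$.
\end{proof}

\subsection{Regions with prescribed Betti numbers}
\label{subsec:regions}
Fix an integer $\kappa \geq 3$. Put $\alpha_l=(\kappa+1-l)(p+1)$ for
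$1 \leq l \leq \kappa$, and $R=\alpha_1+p+1$. For $0 \leq \nu \leq p$ let
\[
f_{l,\nu}(\tau)=(4R^2-\tau^2)(\alpha_l^2-\tau^2)\prod_{j=1}^p(\tau-\alpha_l-j)^2
+\eta\bigl(\alpha_l+\nu+\tfrac12-\tau\bigr).
\]
We fix $\eta>0$ so small that these polynomials have only simple zeros in
$[-R,R]$ and are negative at $\pm R$, and that in this interval
$\{f_{l,\nu} \geq 0\}$ has $\nu+1$ components. One component is close to
$[-\alpha_l,\alpha_l]$. The others are short intervals around
$\alpha_l+1,\ldots,\alpha_l+\nu$. Since $\alpha_l+p=\alpha_{l-1}-1$, for
$l \geq 2$ they all lie in the interior of the first component of every
$\{f_{l-1,\nu'} \geq 0\}$.

\begin{lemma}
\label{lem:betti}
Let $\nu_1=0$ and $\nu_2,\ldots,\nu_\kappa \in \{0,\ldots,p\}$. Let $f_l$ be
rational functions which are sufficiently $C^1$-close to $f_{l,\nu_l}$ on
$[-R,R]$. Then $0$ is a regular value of
\[
h(\theta,\tau)=\sum_l\theta_l^2f_l(\tau), \qquad
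(\theta,\tau) \in \Sp^{\kappa-1} \times (-R,R).
\]
The set $Y=\{h \geq 0\}$ is compact and connected. Its Betti numbers satisfy
$b_{l-1}(Y)=2\nu_l$ for $2 \leq l<\kappa$, and $b_{\kappa-1}(Y)=2\nu_\kappa+1$.
\end{lemma}

\begin{proof}
The sets $U_l=\{\tau \in [-R,R] \mid f_l(\tau) \geq 0\}$ have the nested form just
described. So $Y$ is compact, and no two of the $f_l$ have a common zero. At a
critical point with $h=0$ we would have $\theta_lf_l(\tau)=0$ for all $l$. Then
$\theta=\pm e_l$ and $f_l(\tau)=f_l'(\tau)=0$ for some $l$, which is impossible.

Let $\Sp^{l-1}$ be the unit sphere in the first $l$ coordinates, and put
$Y_j=\bigcup_{l \leq j}\Sp^{l-1} \times U_l$. Over a point
$\tau \in U_l \setminus U_{l+1}$, where $U_{\kappa+1}=\emptyset$, the fiber of
$Y_\kappa$ is $\Sp^{l-1}$. The fiber of $Y$ deformation retracts onto it by
shrinking the last $\kappa-l$ coordinates. By Section~\ref{subsec:proj}, $Y$ and
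$Y_\kappa$ have the same cohomology.

The set $Y_1$ consists of two intervals. For $l \geq 2$, the homology of
$(Y_l,Y_{l-1})$ is that of $(\Sp^{l-1},\Sp^{l-2}) \times U_l$. It is concentrated
in degree $l-1$, where it has dimension $2(\nu_l+1)$. These groups form a chain
complex which computes $H_*(Y_\kappa)$. Each of its $\kappa-1$ differentials has
rank one, because $U_l$ lies in a single component of $U_{l-1}$. The stated Betti
numbers follow.
\end{proof}

We need to express these polynomials through matrices which are quadratic in
$\tau$. Put $d=p+2$, so that $f_{l,0}$ is monic of degree $2d$. Add a constant to
it to obtain a polynomial $g_l$ which is positive on $\R$. For small
$\varepsilon>0$ the polynomial $g_l-\varepsilon\sum_{j=0}^d\tau^{2j}$ is
nonnegative, and so is a sum of squares. Hence
$g_l(\tau)=G_l((1,\tau,\ldots,\tau^d))$ for a positive definite matrix $G_l$.

Let $J$ be the shift on $\R^{d+1}$, with $Je_j=e_{j+1}$ for $0 \leq j<d$ and
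$Je_d=0$. Define symmetric matrices $E_{l,0},E_{l,1},E_{l,2}$ by
\[
E_l(\tau)=(I-\tau J)\,G_l^{-1}\,(I-\tau J)^T
=E_{l,0}-2\tau E_{l,1}+\tau^2E_{l,2}.
\]
The matrix $E_l(\tau)$ is positive definite for every $\tau$. Since
$(I-\tau J)^{-1}e_0=(1,\tau,\ldots,\tau^d)$, the corner entry of its inverse is
\begin{equation}
\label{eqn:corner}
\bigl[E_l(\tau)^{-1}\bigr]_{00}=g_l(\tau).
\end{equation}

\subsection{The degenerate system}
\label{subsec:system}
Take the $b_\sigma$ and $\Pi$ from Lemma~\ref{lem:labels}, and put
$a_\sigma=\gamma(b_\sigma)$. We take them so small that all the matrices
$E_l(\tau)+a_\sigma E_{l,2}$ are positive definite for $|\tau| \leq R$. A further
smallness condition will appear in Section~\ref{subsec:count}.

For $X=(x_0,x_1,\ldots,x_\kappa) \in (\R^p)^{\kappa+1}$, with sums over
$1 \leq l \leq \kappa$, define
\[
A(X)=A^-(x_0)+\sum A^+(x_l), \qquad B(X)=B^-(x_0)+\sum B^+(x_l),
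\]
\[
C(X)=C^-(x_0)+\sum(C^++\Pi)(x_l), \qquad W_\sigma=a_\sigma A+b_\sigma B+C.
\]
Each of $A$ and $W_\sigma$ has exactly one negative eigenvalue. Let $Z$ range over
$(\R^p)^{\kappa+1}/\ker A$, let $\xi_1,\ldots,\xi_\kappa$ range over $\R^{d+1}$,
and let $\zeta$ be any number of spare variables. Our four forms are
\begin{align*}
Q_1&=A(X)+\sum E_{l,2}(\xi_l), & Q_2&=B(X),\\
Q_3&=A(X,Z)+\sum E_{l,1}(\xi_l), & Q_4&=C(X)+A(Z)+\sum E_{l,0}(\xi_l)+|\zeta|^2.
\end{align*}
For every $\sigma$ and $\tau$, the combination
$Q_4+(a_\sigma+\tau^2)Q_1+b_\sigma Q_2-2\tau Q_3$ equals
\begin{equation}
\label{eqn:lagrange}
H_{\sigma,\tau}=W_\sigma(X)+A(Z-\tau X)
+\sum\bigl(E_l(\tau)+a_\sigma E_{l,2}\bigr)(\xi_l)+|\zeta|^2.
\end{equation}

Fix $\sigma$. For $\theta \in \Sp^{\kappa-1}$ put
\[
X_\theta(b)=\bigl(x^-(b),\theta_1x_\Pi(b),\ldots,\theta_\kappa x_\Pi(b)\bigr).
\]
Write $X_\theta$ and $X_\theta'$ for its value and its derivative at $b_\sigma$.
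We work in an affine chart $\psi(x_0)=1$ of projective space, where $\psi$ is
linear and $\psi(x^-(b_\sigma))=1$. In this chart let
\[
V_\sigma=\{(X,Z,\xi,\zeta)=(X_\theta,\tau X_\theta,0,0) \mid
\theta \in \Sp^{\kappa-1},\ |\tau|<R\}.
\]

\begin{lemma}
\label{lem:clean}
Near $V_\sigma$, the equations $Q_1=Q_2=Q_3=0$ are transversal and define a
manifold $M \supset V_\sigma$. The function $Q_4|_M$ has a clean minimum along
$V_\sigma$. Its quadratic term at the point $(\theta,\tau)$ is the restriction of
$H_{\sigma,\tau}$ to the tangent space of $M$.
\end{lemma}

\begin{proof}
Differentiate the relation $W^-(\gamma(b),b)x^-=0$. We get
\[
W^-(x^-)'=-(\gamma'A^-+B^-)x^-,
\]
and pairing with $x^-$ gives $(\gamma'A^-+B^-)(x^-)=0$. Differentiating this last
identity gives $W^-((x^-)')=\frac12\gamma''A^-(x^-)$ for the value of the
quadratic form. The same identities hold for $W^++\Pi$, $\gamma_\Pi$ and $x_\Pi$.
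We add them at $b_\sigma$, using Lemma~\ref{lem:labels} and the normalizations
$A^-(x^-)=-1$ and $A^+(x_\Pi)=1$. The result is
\begin{gather}
A(X_\theta)=B(X_\theta)=C(X_\theta)=0, \qquad W_\sigma X_\theta=0,
\label{eqn:vanish}\\
W_\sigma X_\theta'=-(\gamma'A+B)X_\theta, \qquad
W_\sigma(X_\theta')=\tfrac12(\gamma_\Pi''-\gamma'')<0.
\label{eqn:negative}
\end{gather}

By~\eqref{eqn:vanish}, all four forms vanish on $V_\sigma$. There $dQ_1$ and
$dQ_2$ are independent by Lemma~\ref{lem:pencils}(3), and they do not involve
$Z$. The differential $dQ_3$ does involve $Z$, since $AX_\theta \neq 0$. This
proves transversality.

On $M$ we have $Q_4=H_{\sigma,\tau}$ for any fixed $\tau$. The point
$(\theta,\tau)$ of $V_\sigma$ lies in the kernel of $H_{\sigma,\tau}$. So it is a
critical point of $Q_4|_M$, with the stated quadratic term. A vector
$(\dot X,\dot Z,\dot\xi,\dot\zeta)$ is tangent to $M$ at this point exactly when
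\[
\psi(\dot x_0)=0, \qquad A(X_\theta,\dot X)=B(X_\theta,\dot X)=0, \qquad
A(X_\theta,\dot Z-\tau\dot X)=0.
\]
We check that each term of~\eqref{eqn:lagrange} is nonnegative on such a vector.

By~\eqref{eqn:negative}, $\dot X$ is $W_\sigma$-orthogonal to the negative vector
$X_\theta'$. As $W_\sigma$ has only one negative eigenvalue, we get
$W_\sigma(\dot X) \geq 0$, with equality only for $\dot X \in \ker W_\sigma$. In
that case the conditions $\psi(\dot x_0)=0$ and $A(X_\theta,\dot X)=0$ give
\[
\dot X=\bigl(0,\dot\theta_1x_\Pi(b_\sigma),\ldots,
\dot\theta_\kappa x_\Pi(b_\sigma)\bigr), \qquad
\langle\theta,\dot\theta\rangle=0.
\]

Modulo its kernel, $A$ is nondegenerate with one negative eigenvalue, and
$X_\theta$ is a nonzero null vector. Since $\dot Z-\tau\dot X$ is orthogonal to
$X_\theta$, we get $A(\dot Z-\tau\dot X) \geq 0$, with equality only if
$\dot Z-\tau\dot X$ is a multiple of $X_\theta$.

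The remaining terms are positive definite in $(\dot\xi,\dot\zeta)$. So the
quadratic term is nonnegative, and it vanishes exactly on the tangent space of
$V_\sigma$.
\end{proof}

\subsection{Prescribing the components}
\label{subsec:count}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
For each $\sigma$ choose a vector
$(\nu_{\sigma,2},\ldots,\nu_{\sigma,\kappa}) \in \{0,\ldots,p\}^{\kappa-1}$, and
put $\nu_{\sigma,1}=0$. The differences $f_{l,\nu_{\sigma,l}}-g_l$ are constants.
By Lemma~\ref{lem:labels} there are quadratic forms $P_l$ on $\R^p$ with
\[
P_l(x_\Pi(b_\sigma))=f_{l,\nu_{\sigma,l}}-g_l \qquad\mbox{for all }\sigma.
\]
Fix a linear form $\phi$ with $\phi(x^+(0))=1$. Let $\xi_{l,0}$ be the coordinate
of $\xi_l$ along $e_0$, and replace $Q_4$ by
\[
Q_4+2\delta\sum_l\phi(x_l)\,\xi_{l,0}-\delta^2\sum_lP_l(x_l).
\]

We apply Lemma~\ref{lem:tube} along $V_\sigma$. The term linear in $\delta$
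vanishes on $V_\sigma$, and its differential there is
$2\phi(x_\Pi(b_\sigma))\sum\theta_l\dot\xi_{l,0}$. The tangent space of $M$ puts
no condition on $\dot\xi$. Minimizing over $\dot\xi$ with the help
of~\eqref{eqn:lagrange}, we find $h=\sum_l\theta_l^2f_l(\tau)$, where
\[
f_l(\tau)=\phi(x_\Pi(b_\sigma))^2
\bigl[(E_l(\tau)+a_\sigma E_{l,2})^{-1}\bigr]_{00}
-g_l(\tau)+f_{l,\nu_{\sigma,l}}(\tau).
\]
By~\eqref{eqn:corner}, $f_l-f_{l,\nu_{\sigma,l}}$ tends to $0$ in $C^1([-R,R])$ as
$b_\sigma$ and $\Pi$ tend to $0$. This difference does not depend on the
$\nu_{\sigma,l}$. So we may assume that the $b_\sigma$ and $\Pi$ were chosen small
enough for Lemma~\ref{lem:betti} to apply in all cases.

The codimension of $V_\sigma$ in $M$ is at least $\kappa(d+1)>\kappa$. Therefore,
for small $\delta$ and each $\sigma$, the zero set of the four forms has a
transversally cut out component with
\begin{equation}
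\label{eqn:vector}
(b_1,\ldots,b_{\kappa-1})=
(2\nu_{\sigma,2},\ldots,2\nu_{\sigma,\kappa-1},2\nu_{\sigma,\kappa}+1),
\end{equation}
where the left side denotes its Betti numbers. This component lies in an affine
chart.

If $k>4$, add variables $y_1,\ldots,y_{k-4}$ and the forms $y_i^2-|v|^2$, where
$v$ is the vector of all previous variables. The new zero set is a covering of the
old one, trivial over every affine chart. So it still has transversally cut out
components satisfying~\eqref{eqn:vector}. Finally, perturb the system slightly to
make it regular. By Section~\ref{subsec:disc} these components persist.

It remains to count. Apply Theorem~\ref{the:barvinok} to the preimage of $Z(Q)$ in
the unit sphere. It gives a positive integer $\chi$, depending only on $k$, such
that every intersection of $k$ quadrics in $\RP^n$, $n \geq 2$, has at most
$n^\chi$ components. Take $\kappa=\chi+3$ and $p=\lfloor n/(4\kappa)\rfloor$. Apart
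from $\zeta$, we have used at most $2(\kappa+1)p+\kappa(p+3)+k-4$ variables. For
large $n$ this is less than $n+1$, and we choose $\zeta$ to make the total $n+1$.

There are $(p+1)^{(\chi+2)N}$ choices of the $\nu_{\sigma,l}$. If a choice produces
a given homotopy type, then each of its $N$ vectors is determined,
through~\eqref{eqn:vector}, by one of the at most $n^\chi$ components. So at most
$n^{\chi N}$ choices produce the same type. For large $n$ we obtain
\[
T(n,k) \geq \bigl((p+1)^{\chi+2}/n^\chi\bigr)^N \geq n^N,
\]
and $N \geq p^2/7$.
\end{proof}

\section{Proofs of Theorems~\ref{the:main1} and~\ref{the:main2}}
\label{sec:proof}

The upper bounds in both theorems follow from Proposition~\ref{prop:upper}, since
$L \geq \log 2$. It suffices to bound $T(n,k)$ from below. In
Proposition~\ref{prop:many} we have $N \leq kn^2$, so its conclusion implies
\begin{equation}
\label{eqn:lower}
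\log T(n,k) \geq r\binom{p}{2}\bigl(r\log m-3\log k-2L\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{the:main1}]
Suppose first that $k \geq k_0$, where $k_0$ is a large absolute constant. Take
$q=1$, $g=r=\lfloor k/80\rfloor$ and $m=\lceil n/k\rceil \leq 2n/k$. Then
$r+g+7 \leq k$ and $p \geq n/4$. Also $r\log m \geq rL$ and
$3\log k+2L \leq rL/2$. So~\eqref{eqn:lower} gives
$\log T(n,k) \geq ck^2n^2L$ for an absolute $c>0$.

For $4 \leq k<k_0$ and large $n$, use Proposition~\ref{prop:four}. Finitely many
pairs $(n,k)$ remain, and for them it is enough that $T(n,k) \geq 2$. A system with
$Q_1$ positive definite is regular and has no zeros. The system
$(x_0x_1,\ldots,x_0x_k)$ has a transversal zero at $e_0$, so nearby regular systems
have nonempty zero sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main2}]
We may assume that $k$ and $L$ both exceed a large absolute constant, since
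otherwise the lower bound is absorbed by the error term. Take
\[
g=\lceil k/L\rceil, \qquad q=\lfloor (k-7)/g\rfloor-1, \qquad
m=\lfloor n/(kL^2)\rfloor.
\]
Then $1 \leq q \leq L$ and $k-7-2g \leq r \leq k-7-g$. Moreover
$10rqm \leq 10n/L$ and $k \leq n/L$. Hence
\[
r=k\Bigl(1-O\Bigl(\frac1k+\frac1L\Bigr)\Bigr), \qquad
p=n\Bigl(1-O\Bigl(\frac1L\Bigr)\Bigr), \qquad \log m=L-O(\log L).
\]
Since $3\log k+2L=kL\cdot O(1/k+1/L)$, substitution in~\eqref{eqn:lower} gives
\[
\log T(n,k) \geq \frac12k^2n^2L
\Bigl(1-O\Bigl(\frac1k+\frac{\log L}{L}\Bigr)\Bigr). \qedhere
\]
\end{proof}

\section{Conclusion and Open Problems}

We have determined, up to a constant factor, the logarithm of the number of
homotopy types and of rigid isotopy classes of intersections of $k$ quadrics in
$\RP^n$, for $4 \leq k \leq n/2$. We have also found its leading term when $k$ and
$n/k$ tend to infinity.

The case $k=3$ remains open. Proposition~\ref{prop:upper} still gives
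$2^{O(n^2\log n)}$. However, our method needs about $n^2$ components with Betti
numbers growing like a power of $n$. This is impossible for three quadrics, whose
total Betti number is $O(n^2)$.

For fixed $k$, Theorem~\ref{the:main2} shows that the upper and lower limits of
$\log T(n,k)/(n^2\log n)$ are both $k^2/2+O(k)$. We do not know whether they are
equal, or whether $D(n,k)$ has the same limits.

Finally, our examples are distinguished by the way their homology is distributed
among their connected components. The argument therefore gives no comparable lower
bound for connected intersections, or for the stable homotopy types
of~\cite{BK}. It would be interesting to find the order of growth in these two
cases.

\begin{thebibliography}{99}

\bibitem{Agrachev}
{\sc A. A. Agrachev},
{\em Topology of quadratic maps and Hessians of smooth maps},
J. Soviet Math. 49 (1990), 990--1013.

\bibitem{Barvinok}
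{\sc A. I. Barvinok},
{\em On the Betti numbers of semialgebraic sets defined by few quadratic
inequalities}, Math. Z. 225 (1997), 231--244.

\bibitem{BK}
{\sc S. Basu, M. Kettner},
{\em Bounding the number of stable homotopy types of a parametrized family of
semi-algebraic sets defined by quadratic inequalities},
Proc. London Math. Soc. 98 (2009), 298--324. arXiv:0707.4333.

\bibitem{BV}
{\sc S. Basu, N. Vorobjov},
{\em On the number of homotopy types of fibres of a definable map},
J. London Math. Soc. 76 (2007), 757--776.

\bibitem{Benoist}
{\sc O. Benoist},
{\em Degr\'es d'homog\'en\'eit\'e de l'ensemble des intersections compl\`etes
singuli\`eres}, Ann. Inst. Fourier 62 (2012), 1189--1214. arXiv:1009.0704.

\bibitem{BCR}
{\sc J. Bochnak, M. Coste, M.-F. Roy},
{\em Real Algebraic Geometry}, Springer-Verlag, 1998.

\bibitem{Bredon}
{\sc G. E. Bredon},
{\em Sheaf Theory}, second edition, Springer-Verlag, 1997.

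\bibitem{DIK}
{\sc A. Degtyarev, I. Itenberg, V. Kharlamov},
{\em On the number of components of a complete intersection of real quadrics},
in Perspectives in Analysis, Geometry, and Topology, Progr. Math. 296,
Birkh\"auser, 2012, 81--107. arXiv:0806.4077.

\bibitem{Lerario}
{\sc A. Lerario},
{\em Complexity of intersections of real quadrics and topology of symmetric
determinantal varieties}, J. Eur. Math. Soc. 18 (2016), 353--379.

\bibitem{Lopez}
{\sc S. L\'opez de Medrano},
{\em Topology of the intersection of quadrics in $\R^n$},
in Algebraic Topology (Arcata, 1986), Lecture Notes in Math. 1370,
Springer-Verlag, 1989, 280--292.

\bibitem{Milnor}
{\sc J. Milnor},
{\em On the Betti numbers of real varieties},
Proc. Amer. Math. Soc. 15 (1964), 275--280.

\bibitem{OK}
{\sc S. Yu. Orevkov, V. M. Kharlamov},
{\em The growth rate of the number of classes of real plane algebraic curves with
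the growth of the degree}, Zap. Nauchn. Sem. POMI 266 (2000), 218--233; English
translation in J. Math. Sci. 113 (2003), 666--674.

\bibitem{Vinnikov}
{\sc V. Vinnikov},
{\em Self-adjoint determinantal representations of real plane curves},
Math. Ann. 296 (1993), 453--479.

\bibitem{Wall}
{\sc C. T. C. Wall},
{\em Stability, pencils and polytopes},
Bull. London Math. Soc. 12 (1980), 401--421.

\end{thebibliography}
\end{document}
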